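# Generic nonexistence for the Richtmyer–Meshkov problem for 2D Euler with a smooth interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar shock that passes from a light gas into a heavy gas is expected to split into a reflected and a transmitted shock, with the displaced interface between them. We prove that for the 2D compressible Euler equations and a generic $C^\infty$ interface, no such piecewise smooth flow exists on any time interval. The data are piecewise constant and contain no vortex sheet. The result holds for every adiabatic exponent and every density ratio, and for all shock strengths outside a discrete set, including all weak shocks. The obstruction is the vortex sheet created by the interaction. We prove a weighted estimate, without loss of derivatives, which forces the difference of two solutions to grow at most polynomially away from the collision curve. We then show that a corrugation of the interface excites a mode that violates this bound.

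## 1. Introduction

We study the passage of a shock through a curved interface between two uniform gases at rest, known as the *Richtmyer–Meshkov problem* [Ri, Me]. The flow has two stages:

- the *approach*, during which the solution is piecewise constant and explicit;
- the *refraction*, during which two shocks and a contact discontinuity should emerge from the curve where the shock meets the interface.

The second stage is a free boundary problem with three unknown fronts. We ask whether it is locally solvable when the interface is smooth.

### 1.1 The compressible Euler equations

For $(x,y)\in\mathbb R\times\mathbb T$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, the equations are

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=0,\qquad \partial_tE+\operatorname{div}((E+p)u)=0, \tag{1.1}
$$

where $E=\frac12\rho|u|^2+\frac{p}{\gamma-1}$ and $\gamma>1$. We write $v$ for the $y$-component of $u$. We set $S=\log(p\rho^{-\gamma})$, $c^2=\gamma p/\rho$ and $D=\partial_t+u\cdot\nabla$. For classical solutions $U=(p,u,S)$, the system becomes

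$$
(\rho c^2)^{-1}Dp+\operatorname{div}u=0,\qquad \rho Du+\nabla p=0,\qquad DS=0. \tag{1.2}
$$

We abbreviate this symmetric system as $A^t(U)\partial_tU+A^x(U)\partial_xU+A^y(U)\partial_yU=0$.

Let $h\in C^\infty(\mathbb T)$. A gas of density $\rho_L$ lies in $\{x<h(y)\}$, and a gas of density $\rho_H>\rho_L$ lies in $\{x>h(y)\}$. Both are at rest at pressure $p_a$. A shock $x=\sigma t$ runs into the light gas. It leaves behind the constant state $U_b$, with pressure $p_b>p_a$, density $\rho_b$ and velocity $(u_b,0)$. This is an entropy solution of (1.1) for $t<\min h/\sigma$.

The time elapsed since the shock reached the interface at height $y$ is

$$
s=t-h(y)/\sigma .
$$

We call $\{s=0,\ x=h(y)\}$ the *collision curve*.

**Definition 1.1 (Regular refraction).** Let $y_*$ be a critical point of $h$, for instance a point of first contact. A *$C^k$ refraction at $y_*$* consists of fronts $x=\varphi_j(t,y)$, $j=0,1,2$, and states $U_1,U_2$ with the following properties.

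1. The $\varphi_j$ are $C^k$ on $\{|y-y_*|\le\delta,\ 0\le s\le\delta\}$ for some $\delta>0$, and $\varphi_1<\varphi_0<\varphi_2$ for $s>0$. At $s=0$ we have $\varphi_j=h$ and $\partial_t\varphi_1<\partial_t\varphi_0<\partial_t\varphi_2$.
2. The state $U_j$ is $C^k$ on the closed wedge $\Omega_j$ between $\varphi_0$ and $\varphi_j$, has positive pressure, and solves (1.2).
3. The Rankine–Hugoniot conditions hold across $\varphi_1$ between $U_b$ and $U_1$, and across $\varphi_2$ between $U_2$ and the heavy gas at rest. Both shocks are compressive: $p_1>p_b$ and $p_2>p_a$.
4. On $x=\varphi_0$ we have $p_1=p_2$ and $\partial_t\varphi_0+v_j\partial_y\varphi_0=u_j^x$ for $j=1,2$.

This is the wave pattern of the one-dimensional Riemann problem at the point of first contact.

### 1.2 Prior results on interacting fronts

In one space dimension, piecewise smooth solutions continue through wave interactions by the theory of Li & Yu [LY]. Lisibach [Li] and Wang [Wa] treat colliding shocks in plane and spherical symmetry.

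Without symmetry, Majda [Ma1, Ma2] constructed single shock fronts. Métivier [Mé1] constructed the interaction of two shocks for systems of two conservation laws, where no contact discontinuity arises. Luo & Yu [LuY] and Jia & Luo [JL] treat Riemann configurations containing rarefaction waves. Harabetian [Ha] obtained convergent expansions for piecewise analytic data, and Chen & Fang [CF] studied steady refraction. The linearization of our problem about a flat interface goes back to Richtmyer [Ri], and its growth rate was computed by Fraley [Fr] and Wouchuk [Wo].

A compressible vortex sheet with small slip is linearly ill-posed [Mi], while sufficiently supersonic sheets are nonlinearly stable in two dimensions [CS, MTW]. Xie & Zhao [XZ] proved nonlinear ill-posedness near flat sheets with Mach number between a fixed positive constant and $\sqrt2$. For incompressible sheets, Lebeau [Le] and Wu [Wu] showed that moderate regularity forces analyticity. For general non-hyperbolic systems, Métivier [Mé3] proved that most $H^{r'}$ data have no $H^r$ solution, in a range with $r'<2r$. He also explains why the arguments that give analyticity for scalar equations do not extend to systems.

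In these negative results the instability is present in the data. Here it is created by the evolution, at a corner where three free boundaries meet, and the slip vanishes at first contact. Moreover, instability does not by itself exclude existence. To our knowledge, local solvability of the refraction problem for $C^\infty$ interfaces has remained open.

### 1.3 Statement of the main result

The precise statement is Theorem 2.5.

**Theorem 1.2 (Main result, abbreviated version).** *Fix $\gamma>1$, $p_a>0$ and $\rho_H>\rho_L>0$. There is a set $Z\subset(p_a,\infty)$, with no accumulation point in $[p_a,\infty)$, such that the following holds. For every $p_b\in(p_a,\infty)\setminus Z$ there is an integer $k$ for which*

$$
\{h\in C^\infty(\mathbb T):\ h\text{ admits a }C^k\text{ refraction at some critical point}\}
$$

*is meager in $C^\infty(\mathbb T)$.*

In particular, the interfaces with no regular refraction are dense, and some are arbitrarily close to flat.

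**Remark 1.3 (No stability requirement).** We assume no lower bound on the existence time, no uniqueness, and no continuous dependence on $h$. The interface is $C^\infty$, while the solution is only required to be $C^k$.

**Remark 1.4 (What is not covered).** The set $Z$ consists of the strengths at which the linear growth rate vanishes, a phenomenon called *freeze-out* [Mik]. We do not know whether $Z$ is empty. We do not treat the heavy-to-light case, in which a rarefaction is reflected. The theorem does not exclude weak solutions outside Definition 1.1, such as solutions with a mixing zone.

## 2. Jump conditions and the linear growth rate

### 2.1 The planar pattern

Suppose that a shock enters a gas $(\rho_-,p_-)$ and raises its pressure to $p>p_-$. The mass flux is $\mathsf m=\big(\tfrac12\rho_-((\gamma+1)p+(\gamma-1)p_-)\big)^{1/2}$. The velocity jump, the shock speed relative to the upstream gas, and the downstream density are

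$$
\mathsf u=\frac{p-p_-}{\mathsf m},\qquad \varsigma=\frac{\mathsf m}{\rho_-},\qquad \rho=\rho_-R(p/p_-),\qquad R(z)=\frac{(\gamma+1)z+\gamma-1}{(\gamma-1)z+\gamma+1}.
$$

We have $\mathsf u'(p)>0$ and $\varsigma'(p)>0$. The function $R$ is increasing, and $1<R(z)<z$ for $z>1$. The shock is subsonic relative to the downstream gas, and

$$
\rho\,\mathsf u^2=(p-p_-)(R-1),\qquad \varsigma=\mathsf uR/(R-1). \tag{2.1}
$$

We use the index $1$ when the upstream state is $U_b$, and the index $2$ when it is the heavy gas. We set $\iota_j=(-1)^j$.

**Lemma 2.1 (Planar pattern).** *Conditions 1–4 with $h=0$ have exactly one solution with constant states and $\varphi_j=\sigma_jt$. It depends analytically on $p_b$, and*

$$
\sigma_1<\sigma_0<\sigma_2<\sigma,\qquad \rho_1<\rho_2,\qquad c_2<c_1 .
$$

**Proof of Lemma 2.1.** The tangential velocities vanish. The common pressure $p_*$ and velocity $u_*=\sigma_0$ satisfy $u_*=u_b-\mathsf u_1(p_*)=\mathsf u_2(p_*)$. Since $\mathsf u_2(p_b)=u_b\sqrt{\rho_L/\rho_H}<u_b$, there is a unique root $p_*>p_b$. It is simple, and $0<u_*<u_b$.

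The second identity in (2.1) now gives $\sigma_2<\sigma$. The first gives

$$
\frac{\rho_2}{\rho_b}>\frac{p_*-p_a}{p_b-p_a}>\frac{p_*}{p_b}>R(p_*/p_b)=\frac{\rho_1}{\rho_b}.
$$

Finally, $\rho_1c_1^2=\rho_2c_2^2=\gamma p_*$. ∎

We set $\ell_j=|\sigma_j-\sigma_0|$ and $m_j=\ell_j/c_j\in(0,1)$. From now on $\mathsf u_j,\mathsf u_j',\varsigma_j'$ are evaluated at $p_*$.

Let $w=(P,w^x,w^y,w^S)$ and $\psi_j$ be variations of $U_j$ and $\varphi_j$. The linearized Rankine–Hugoniot conditions at the planar shock $j$ are

$$
w^x=\iota_j\mathsf u_j'P,\qquad w^y=-\iota_j\mathsf u_j\partial_y\psi_j,\qquad \partial_t\psi_j=\iota_j\varsigma_j'P,\qquad w^S=\text{const}\cdot P. \tag{2.2}
$$

### 2.2 Oblique patterns

**Lemma 2.2 (Oblique patterns and their slip).** *For small $|\varepsilon|$, conditions 1–4 with $h=\varepsilon y$ have a locally unique solution near the planar pattern with constant states and $\varphi_j=\varepsilon y+\sigma_js$. It is analytic in $\varepsilon$. Its tangential velocities are $v_j=\varepsilon\hat v_j(\varepsilon)$, with $\hat v_1(0)>0>\hat v_2(0)$.*

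*For $y$ near $y_*$, the states and speeds of any $C^1$ refraction at $s=0$ are those of the pattern of slope $\varepsilon=h'(y)$.*

**Proof of Lemma 2.2.** The slopes of the fronts are $\partial_y\varphi_j=\varepsilon(1-\sigma_j/\sigma)$. The jump conditions are thus eleven equations for the eleven unknowns $U_1,U_2,\sigma_0,\sigma_1,\sigma_2$.

By (2.2), an element of the kernel of their Jacobian at $\varepsilon=0$ satisfies $-\mathsf u_1'P=\mathsf u_2'P$, and so it vanishes. The implicit function theorem applies.

The velocity jump at a shock is normal to it. This gives $\hat v_j(0)=-\iota_j\mathsf u_j(1-\sigma_j/\sigma)$, whose sign follows from Lemma 2.1.

The values of a refraction at $s=0$ solve the same eleven equations. They are continuous in $y$, and equal the planar pattern at $y_*$. This proves the last claim. ∎

### 2.3 The linear growth rate

For $\tau\ge0$, using the planar values, define

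$$
\Lambda_j=\Big(1+\frac{\tau^2}{c_j^2}\Big)^{1/2},\qquad z_j=\tau+\ell_j\Lambda_j,\qquad \tau_j^+=\frac{(1+m_j^2)\tau+2\ell_j\Lambda_j}{1-m_j^2}\ \ge\ \tau+2\ell_j,
$$

$$
K_j=\Big(1-m_j^2+\frac{z_j^2}{c_j^2}\Big)^{1/2},\qquad H_j=\rho_j\Big(\mathsf u_j'z_j+\frac{\ell_j\mathsf u_j\varsigma_j'}{z_j}\Big),\qquad r_j=\frac{H_j-K_j}{H_j+K_j}.
$$

Let $b_j=\rho_j\ell_j\mathsf u_j(1-\sigma_j/\sigma)>0$. For $F\in\mathbb C^2$, set

$$
(\mathcal R(\tau)F)_j=2\rho_j\,\frac{F_1/\Lambda_1+F_2/\Lambda_2}{\rho_1/\Lambda_1+\rho_2/\Lambda_2}-F_j .
$$

The map $\mathcal R(\tau)$ is a reflection that preserves $\sum_j|F_j|^2/(\rho_j\Lambda_j)$. Consider the equation

$$
F_j(\tau)=r_j(\tau)\,\big(\mathcal R(\tau_j^+)F(\tau_j^+)\big)_j+(1-r_j(\tau))\frac{b_j}{z_j(\tau)},\qquad j=1,2. \tag{2.3}
$$

This is a form of the functional equation of the linear theory [Fr, Wo]. We derive it in Section 3.3.

**Lemma 2.3 (The growth rate).** *Equation (2.3) has a unique bounded continuous solution on $[0,\infty)$. The number*

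$$
\mathfrak g=\frac{F_1(0)+F_2(0)}{\rho_1+\rho_2}
$$

*is real analytic in $p_b\in(p_a,\infty)$, and it is positive for $p_b$ close to $p_a$.*

**Proof of Lemma 2.3.** As $\tau\to\infty$, both $\tau_j^+/\tau$ and $d\tau_j^+/d\tau$ tend to $\frac{1+m_j}{1-m_j}>1$. Also

$$
r_j\to r_j(\infty)=\frac{\rho_jc_j\mathsf u_j'-1}{\rho_jc_j\mathsf u_j'+1}\in(-1,1),
$$

and $\mathcal R$ tends to an isometry of $|F|_*^2=\sum_j c_j|F_j|^2/\rho_j$.

*Uniqueness.* Let $F$ be a bounded solution of the homogeneous equation. We change variables from $\tau$ to $\tau_j^+$ in the $j$-th component. For $L$ large and $\delta>0$ small, this gives

$$
\int_L^\infty|F|_*^2\,\tau^{-1-\delta}d\tau\le\vartheta\int_L^\infty|F|_*^2\,\tau^{-1-\delta}d\tau
$$

with $\vartheta<1$. Thus $F=0$ on $[L,\infty)$. Since $\tau_j^+\ge\tau+2\ell_j$, it follows that $F=0$ everywhere.

*Existence and analyticity.* The coefficients of (2.3) are holomorphic in $1/\tau$ near $0$, jointly with $p_b$. The maps $1/\tau\mapsto1/\tau_j^+$ send a small disc into a relatively compact subset of itself. So the linear operator on the right of (2.3) is compact on the bounded holomorphic functions on this disc, and it depends holomorphically on $p_b$.

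By uniqueness and the Fredholm alternative, there is a solution near $\tau=\infty$ that is analytic in $p_b$. Finitely many applications of (2.3) extend it to $[0,\infty)$.

*Weak shocks.* As $p_b\to p_a$, we have $m_j\to1$, $\rho_jc_j\mathsf u_j'\to1$ and $\mathsf u_j\varsigma_j'\to0$. Since $z_j\ge\ell_j$, we get $r_j\to0$ uniformly in $\tau$, while $\mathcal R$ stays uniformly bounded. Hence $F_j(0)=b_j/\ell_j+o(b_1+b_2)$, and $\mathfrak g>0$. ∎

### 2.4 The precise statement

**Definition 2.4.** Let $\varepsilon_0>0$ and $k$ be given. For a nondegenerate compact interval $I$ and $M\ge1$, let $\mathcal S(I,M)$ be the set of pairs $(h,V)$ such that:

- $h\in C^\infty(\mathbb T)$, $\|h\|_{C^{k+1}}\le M$, and $M^{-1}\le|h'|\le\varepsilon_0$ on $I$;
- $V=(U_j,\varphi_j)$ satisfies conditions 1–4 over $\{y\in I,\ 0\le s\le M^{-1}\}$, with $C^k$ norm at most $M$;
- at $s=0$, $V$ takes the values of the pattern of slope $h'(y)$.

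**Theorem 2.5 (Solvable interfaces are nowhere dense).** *Suppose that $\mathfrak g\neq0$. There exist $\varepsilon_0>0$ and $k$, depending only on $\gamma,p_a,p_b,\rho_L,\rho_H$, such that for all $I$ and $M$ the set*

$$
\mathcal H(I,M)=\{h:\ (h,V)\in\mathcal S(I,M)\text{ for some }V\}
$$

*is nowhere dense in $C^\infty(\mathbb T)$.*

### 2.5 Outline of the proof

**Step 1: a straight interface.** Magnifying the flow at a point of the collision curve produces an oblique pattern. In Section 3 we prove uniqueness for the linearization about this pattern. We also show that a sinusoidal displacement of the interface has no solution of polynomial growth.

**Step 2: a local estimate.** In Section 4 we estimate the linearized problem away from the corner, with an exponential weight. The vortex sheet obstructs the usual estimate only at bounded frequencies. We therefore lose no derivatives, at the price of one compact term, the $L^2$ norm of the displacement of the sheet.

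**Step 3: removing the compact term.** In Section 5 we use a weight of high degree near the collision curve. A blowup argument, in the manner of [Si], removes the compact term by means of the uniqueness from Step 1.

**Step 4: the contradiction.** If $\mathcal H(I,M)$ were somewhere dense, we could compare solutions for $h$ and for a small, rapidly oscillating perturbation of $h$. By Step 3, their normalized difference would converge to the polynomially growing solution excluded in Step 1.

## 3. The linearized problem for a straight interface

### 3.1 The linearized equations

Given a background $(U_j,\varphi_j)$, we consider the following problem for $W=(w,\psi_0,\psi_1,\psi_2)$:

$$
\begin{aligned}
\mathcal Lw:=A^t(U_j)\partial_tw+A^x(U_j)\partial_xw+A^y(U_j)\partial_yw&=f &&\text{in }\Omega_j,\\
\mathcal B_j(w,\nabla\psi_j)&=g_j&&\text{on }x=\varphi_j,\ j=1,2,\\
P_1=P_2,\qquad q_j-(\partial_t+v_j\partial_y)\psi_0&=g_{0j}&&\text{on }x=\varphi_0 .
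\end{aligned} \tag{3.1}
$$

Here $q=w^x-w^y\partial_y\varphi_0$ and $\nabla\psi=(\partial_t\psi,\partial_y\psi)$. The operator $\mathcal B_j$ is the linearization of the Rankine–Hugoniot conditions in $(U_j,\nabla\varphi_j)$, with the upstream state fixed.

For $n\ge1$ we measure $W$ by the following function of $(s,y)$:

$$
e_n(W)^2=\frac ns\int_{\varphi_1}^{\varphi_2}|w|^2dx+|P|^2_{x=\varphi_0}+\sum_{j=1}^2|w|^2_{x=\varphi_j}+\sum_{j=0}^2\Big(|\nabla\psi_j|^2+\frac{n^2}{s^2}|\psi_j|^2\Big).
$$

We write $e=e_1$. These quantities are invariant under dilations when $\psi$ is scaled as a length.

In the rest of this section the background is the pattern of slope $\varepsilon$, and the sources vanish. We use the coordinates $(s,X,y)$, with $X=x-\varphi_0$. Then $\Omega_j=\{0\le\iota_jX\le\ell_js\}$ and

$$
D_j=\Big(1-\frac{\varepsilon v_j}\sigma\Big)\partial_s+v_j\partial_y,\qquad \nabla_{x,y}=\Big(\partial_X,\ \partial_y-\frac\varepsilon\sigma\partial_s-\varepsilon\Big(1-\frac{\sigma_0}\sigma\Big)\partial_X\Big).
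$$

We write $\mathcal L=A^s\partial_s+A^X\partial_X+A^y\partial_y$. The kernel of $A^X$ is $\{P=q=0\}$.

A *weak solution* has $e(W)$ locally square integrable in $\{s>0\}$. It satisfies the boundary conditions almost everywhere, and Green's formula for $\mathcal L$ with these boundary values.

**Definition 3.1 (Tempered solution).** For a function $\dot h(y)$, let $W_{\dot h}$ have components $w=0$ and $\psi_j=(1-\sigma_j/\sigma)\dot h$. A weak solution $W$ on $\{s>0,\ y\in\mathbb R\}$ is *tempered with datum $\dot h$* if, for some $C$, the mean of $e(W-W_{\dot h})^2$ over every box $[s_1,2s_1]\times[y_1-s_1,y_1+s_1]$ is at most $C(1+s_1+|y_1|)^C$.

### 3.2 Uniqueness

**Lemma 3.2 (Uniqueness and an exponential bound).** *Let $|\varepsilon|\le\varepsilon_0$, with $\varepsilon_0$ small. A tempered solution with datum $0$ vanishes. A tempered solution with datum $e^{iy}$ is the product of $e^{iy}$ and a function of $(s,X)$. It satisfies*

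$$
\int_0^s\big(|P|^2+|q_1|^2+|q_2|^2\big)\big|_{X=0}\,ds'\le Cse^{Cs}, \tag{3.2}
$$

*with $C$ independent of $\varepsilon$.*

**Proof of Lemma 3.2.** Diagonalize $(A^s)^{-1}A^X$ in $\Omega_j$. It has a double eigenvalue $0$, with amplitude $a_j^0$. It also has simple eigenvalues $\lambda_j^{\rm out},\lambda_j^{\rm in}$, with amplitudes $a_j^{\rm out},a_j^{\rm in}$. At $\varepsilon=0$,

$$
\lambda_j^{\rm out}=-\lambda_j^{\rm in}=\iota_jc_j,\qquad a_j^{\rm out}=P+\iota_j\rho_jc_jw^x,\qquad a_j^{\rm in}=P-\iota_j\rho_jc_jw^x .
$$

Each amplitude solves $(\partial_s+\lambda\partial_X)a=O(\partial_yw)$. For all small $\varepsilon$, the quantities $P$ and $q$ are combinations of $a^{\rm out}$ and $a^{\rm in}$ only. For $\vartheta\in(0,1)$, set

$$
\mathcal E(s)=\sum_{j=1}^2\int\Big[\frac{(1-\delta_1)|a_j^{\rm out}|^2}{\rho_jc_j^2(s-X/\lambda_j^{\rm out})^{\vartheta}}+\frac{|a_j^{\rm in}|^2}{\rho_jc_j^2(s-X/\lambda_j^{\rm in})^{\vartheta}}+\frac{\delta_2|a_j^0|^2}{s^\vartheta}\Big]dX+\frac{\delta_2}{s^\vartheta}\sum_{j=0}^2|\psi_j|^2 .
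$$

The first two weights are constant along the corresponding characteristics. They are comparable to $s^{-\vartheta}$ because $m_j<1$.

Take first $\varepsilon=0$, and omit $\partial_y\psi$ from the boundary conditions. At shock $j$, (2.2) gives $a_j^{\rm in}=-r_j(\infty)a_j^{\rm out}$, and both $a_j^0$ and $\partial_s\psi_j$ are multiples of $a_j^{\rm out}$. At the contact,

$$
\sum_j\frac{|a_j^{\rm out}|^2}{\rho_jc_j}=\sum_j\frac{|a_j^{\rm in}|^2}{\rho_jc_j},\qquad \partial_s\psi_0=w^x .
$$

For $\delta_2=0$, the boundary terms in $s^\vartheta\mathcal E'$ at shock $j$ and at the contact are therefore

$$
\frac{(1+m_j)^{1-\vartheta}r_j(\infty)^2-(1-\delta_1)(1-m_j)^{1-\vartheta}}{\rho_jc_j}\,|a_j^{\rm out}|^2\qquad\text{and}\qquad-\delta_1\sum_j\frac{|a_j^{\rm out}|^2}{\rho_jc_j}.
$$

Choose $\vartheta$ close to $1$ and $\delta_1>0$ small. These forms are then negative definite on the subspaces defined by the boundary conditions. This persists for small $\delta_2>0$ and small $\varepsilon$.

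Let $\mathcal T$ be the sum of the squares of the shock traces, the contact traces $P,q_j$, and the $\partial_s\psi_j$. We apply the computation to $W-W_{\dot h}$, and now restore the $\partial_y$ terms. If $|\cdot|$ is a Hilbert norm in $y$ for which $\partial_y$ is bounded, then

$$
\mathcal E'+cs^{-\vartheta}\mathcal T\le C\mathcal E+Cs^{-\vartheta}|\dot h'|^2. \tag{3.3}
$$

This is valid for weak solutions, since each amplitude is absolutely continuous along almost every characteristic.

For datum $0$, convolve $W$ in $y$ with a Schwartz function whose Fourier transform has compact support. Use the norm of $L^2(\langle y\rangle^{-L}dy)$, with $L$ large. Then $\partial_y$ is bounded, and the mean of $\mathcal E$ over $[s,2s]$ is $O(s^{1-\vartheta})$ as $s\to0$. By (3.3), every such convolution vanishes, and so $W=0$.

For datum $e^{iy}$, uniqueness gives $W(\cdot,y+y')=e^{iy'}W(\cdot,y)$. Then (3.3), with $\partial_y=i$, gives

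$$
\mathcal E(s)+\int_0^s s'^{-\vartheta}\mathcal T\,ds'\le Cs^{1-\vartheta}e^{Cs}.
$$

This implies (3.2). ∎

### 3.3 A corrugation excites the unstable mode

**Proposition 3.3 (No polynomially growing solution).** *Suppose that $\mathfrak g\ne0$ and that $\varepsilon_0$ is small. For $0<|\varepsilon|\le\varepsilon_0$, there is no tempered solution with datum $\sin y$.*

**Proof of Proposition 3.3.** Suppose that such solutions exist along a sequence $\varepsilon\to0$, $\varepsilon\neq0$. By translation and linearity, there are tempered solutions with datum $e^{iy}$. We remove the factor $e^{iy}$, so that $\psi_j(0)=1-\sigma_j/\sigma$. A hat denotes the Laplace transform in $s$. By temperedness, it is defined in the whole open right half-plane.

*Step 1: test solutions.* Let $\chi=e^{-\tau s-iy+\omega X}$ and $d_j=(1-\varepsilon v_j/\sigma)\tau+iv_j$. If $D_j^2\chi=c_j^2\Delta_{x,y}\chi$, then

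$$
\theta=(\rho_jd_j\chi,\ \nabla_{x,y}\chi,\ 0)
$$

solves $\mathcal L\theta=0$ in $\Omega_j$. At $\varepsilon=0$ the condition is $\omega=\pm\Lambda_j$. These roots are simple, so they continue analytically to $(\tau,\varepsilon)$ near any point of $[0,\infty)\times\{0\}$.

Let $\tilde\omega\chi$ be the $q$-component of $\theta$, so that $\tilde\omega=\omega$ at $\varepsilon=0$. The flux $\int\theta\cdot A^Xw\,ds$ through the contact is

$$
\rho_jd_j\hat q_j(\tau)+\tilde\omega\hat P(\tau),\qquad\text{where}\quad\hat q_j=d_j\hat\psi_0-(1-\varepsilon v_j/\sigma)\psi_0(0). \tag{3.4}
$$

Call this flux $F_j^\varepsilon(\tau)$ for the root near $-\iota_j\Lambda_j$, and $G_j^\varepsilon(\tau)$ for the root near $\iota_j\Lambda_j$.

On shock $j$ we have $\chi=e^{-zs-iy}$, with $z=\tau-\iota_j\ell_j\omega$. If $\operatorname{Re}\tau>0$ and $\operatorname{Re}z>0$, then $\theta$ decays exponentially throughout $\Omega_j$. Green's formula then shows that (3.4) equals the flux through the shock.

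*Step 2: the relation at a shock.* At $\varepsilon=0$, the flux through shock $j$ is

$$
\Big(\omega-\frac{\iota_j\tau\ell_j}{c_j^2}\Big)\hat P+\rho_jz\,\hat w^x+i\iota_j\rho_j\ell_j\hat w^y,
$$

where the transforms of the shock traces are taken at $z$. The substitution $\tau=c_j\sinh\alpha$, $m_j=\tanh\alpha_j$ gives $\tau_j^+=c_j\sinh(\alpha+2\alpha_j)$. It shows that the test solutions for $F_j(\tau)$ and $G_j(\tau_j^+)$ have the same exponent $z=z_j(\tau)$. Their coefficients of $\hat P$ are $-\iota_jK_j$ and $\iota_jK_j$.

By (2.2), $z\hat\psi_j=\iota_j\varsigma_j'\hat P+\psi_j(0)$, and the two fluxes become

$$
\iota_j(H_j-K_j)\hat P+\frac{b_j}{z_j}\qquad\text{and}\qquad\iota_j(H_j+K_j)\hat P+\frac{b_j}{z_j}.
$$

Since $H_j+K_j>0$, we can eliminate $\hat P$:

$$
F_j(\tau)=r_jG_j(\tau_j^+)+(1-r_j)b_j/z_j. \tag{3.5}
$$

The same elimination works for small $\varepsilon$. The second test solution with the same $z$ persists by the implicit function theorem, because $\tau-\ell_j\Lambda_j$ has positive derivative. The transformed jump conditions still define an affine line of values $(\hat w,\hat\psi_j)$, on which the second flux is nonconstant.

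Thus (3.5) holds for $F^\varepsilon$ and $G^\varepsilon$ at complex $\tau$ near any point of $[0,\infty)$, provided that $\operatorname{Re}\tau>0$. Its coefficients and the point $\tau_j^+$ are analytic in $(\tau,\varepsilon)$.

*Step 3: the relation at the contact.* At $\varepsilon=0$, (3.4) reads

$$
F_j=\rho_j\tau\hat q-\iota_j\Lambda_j\hat P,\qquad G_j=\rho_j\tau\hat q+\iota_j\Lambda_j\hat P.
$$

For $\tau>0$, the pair $(F_1,F_2)$ determines $(\hat\psi_0,\hat P)$, and $G=\mathcal RF$. So near each $\tau>0$, $G^\varepsilon$ is an affine function of $F^\varepsilon$, and this affine map tends to $\mathcal R$ as $\varepsilon\to0$.

*Step 4: the limit $\varepsilon\to0$.* By (3.2), we have $|\hat P|+|\hat q_j|\le C/\operatorname{Re}\tau$ for large $\operatorname{Re}\tau$. Hence $F^\varepsilon$ is bounded near each point of some half-line $[L,\infty)$, by one constant.

Since $\tau_j^+\ge\tau+2\ell_j$, finitely many applications of Steps 2 and 3 bound $F^\varepsilon$ near each $\tau>0$. By Montel's theorem, a subsequence converges locally uniformly near $(0,\infty)$. The limit is a bounded solution of (2.3), which extends continuously to $\tau=0$ by that equation. It is therefore the function $F$ of Lemma 2.3.

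By Step 2 once more,

$$
F^\varepsilon(\tau_\varepsilon)\to F(0)\qquad\text{whenever }\tau_\varepsilon\to0\text{ and }\operatorname{Re}\tau_\varepsilon>0. \tag{3.6}
$$

*Step 5: the Kelvin–Helmholtz root.* Let $\tilde\omega_j$ be the coefficient of $\hat P$ in $F_j^\varepsilon$. Near $\tau=\varepsilon=0$ we have $\tilde\omega_1\approx1$ and $\tilde\omega_2\approx-1$. Consider the equation

$$
\rho_1d_1^2/\tilde\omega_1=\rho_2d_2^2/\tilde\omega_2. \tag{3.7}
$$

Put $\tau=\varepsilon\hat\tau$ and divide by $\varepsilon^2$. At $\varepsilon=0$ we obtain

$$
\rho_1(\hat\tau+i\hat v_1)^2+\rho_2(\hat\tau+i\hat v_2)^2=0.
$$

Since $\hat v_1(0)\ne\hat v_2(0)$, this equation has two simple roots with nonzero real parts of opposite sign. Hence (3.7) has a root $\tau_\varepsilon=O(\varepsilon)$ with $\operatorname{Re}\tau_\varepsilon>0$.

At this root, both $\hat P$ and $\hat\psi_0$ cancel in (3.4), and

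$$
\frac{F_1^\varepsilon(\tau_\varepsilon)}{\tilde\omega_1}-\frac{F_2^\varepsilon(\tau_\varepsilon)}{\tilde\omega_2}=O(|d_1|+|d_2|)=O(\varepsilon).
$$

By (3.6), $F_1(0)+F_2(0)=0$. This contradicts $\mathfrak g\ne0$. ∎

## 4. A local estimate away from the collision curve

Let $\mathcal D=\{(t,y):|t-1|\le\frac12,\ |y|\le\frac12\}$, and let $\mathcal D'$ be the concentric square of half the size. In this section $s$ is comparable to $1$. We write $\|\cdot\|$ for $L^2$ norms in the wedges and $|\cdot|_0$ for $L^2$ norms on the fronts.

**Proposition 4.1 (Local estimate).** *There exist $\kappa_0>0$ and $k_0,n_0,C_0$, depending only on the planar pattern, with the following property. Suppose that:*

- *the background over $\mathcal D$ satisfies the jump conditions, and is $\kappa_0$-close in $C^{k_0}$ to the planar pattern;*
- *$|v_1-v_2|\ge\nu>0$ on the contact;*
- *$W\in C^1$ solves (3.1) and is supported over $\mathcal D'$;*
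- *$n\ge n_0$, and $\Theta(t,y)$ is smooth, with $|\nabla\Theta-(n,0)|\le\kappa_0n$ on the support of $W$.*

*Then*

$$
\begin{aligned}
\int e^{-2\Theta}e_n(W)^2\,dt\,dy\le{}& C_0\Big(\frac1n\|e^{-\Theta}f\|^2+\sum_{j=1}^2|e^{-\Theta}g_j|_0^2\Big)\\
&+C_{n,\nu}\Big(\sum_{j=1}^2|e^{-\Theta}g_{0j}|_0^2+|e^{-\Theta}\psi_0|_0^2\Big),
\end{aligned} \tag{4.1}
$$

*where $C_{n,\nu}$ is locally bounded in $n$.*

It is essential that $C_0$ does not depend on the slip $\nu$.

### 4.1 The shocks

Compressive shocks in a polytropic gas are uniformly stable. We use the resulting $L^2$ estimate of Majda [Ma1]; see also [Mé2, Section 2.1] and [BS, Chapters 12 and 15].

**Theorem 4.2 (Majda).** *Fix a planar compressive shock. Let a front $\varphi$ and a downstream state $U$ satisfy the Rankine–Hugoniot conditions with the same upstream state. Suppose that $(U,\nabla\varphi)$ differs from its planar value by a compactly supported function that is sufficiently small in $C^l$, for a fixed large $l$. Then for compactly supported $(w,\psi)$ and all large $n$,*

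$$
n\|e^{-nt}w\|^2+|e^{-nt}(w,\nabla\psi,n\psi)|_0^2\le C\Big(\frac1n\|e^{-nt}\mathcal Lw\|^2+|e^{-nt}\mathcal B(w,\nabla\psi)|_0^2\Big).
$$

*The constant and the threshold for $n$ are uniform over such backgrounds.*

### 4.2 Traces on the vortex sheet

Near the contact we shall reduce the problem to the following form on the half-spaces $\iota_jX>0$, with $D=\partial_t+v\partial_y$:

$$
\begin{gathered}
\partial_Xq+\alpha DP+a\partial_yq^\perp=f_0,\qquad\partial_XP+\beta Dq=f_1,\qquad\beta Dq^\perp+a\partial_yP=f_2,\\
P_1=P_2,\qquad q_j=bD_j\psi+g_j\qquad\text{on }X=0 .
\end{gathered} \tag{4.2}
$$

**Lemma 4.3 (Trace estimate).** *Suppose that the real coefficients $(\alpha,\beta,a,b,v)$ are $O(\kappa_0)$-close in $C^{k_0-3}$ to the planar values $((\rho_jc_j^2)^{-1},\rho_j,1,1,0)$. Suppose also that $|v_1-v_2|\ge\nu$ on $X=0$. Let $w=(P,q,q^\perp)$ and $\psi$ be a compactly supported $C^1$ solution of (4.2). Put $\mathsf F=\|f\|+\|w\|$ and $\mathsf G=|g|_0+|\psi|_0$. If $k_0$ is large and $\kappa_0$ is small, then for every $\delta>0$,*

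$$
|P|_0^2+|\nabla\psi|_0^2\le C\|w\|\mathsf F+\delta\mathsf F^2+C_{\delta,\nu}\mathsf G^2, \tag{4.3}
$$

*with $C$ independent of $\delta$ and $\nu$.*

**Proof of Lemma 4.3.** We use the classical pseudodifferential calculus in $(t,y)$, with $X$ as a parameter. Only finitely many derivatives of the coefficients enter. We fix $k_0$ accordingly, and by approximation we may take the coefficients to be smooth.

Let $\xi=(\xi_t,\xi_y)$ be the frequency, and let $d=\xi_t+v\xi_y$. Take a partition of unity by Fourier multipliers of order zero, supported in the three zones

$$
\{|\xi|\le2\},\qquad\{|\xi|\ge1,\ |\xi_t|\ge\tfrac14c_2|\xi_y|\},\qquad\{|\xi|\ge1,\ |\xi_t|\le\tfrac12c_2|\xi_y|\}.
$$

Their commutators with (4.2) are bounded on $L^2$. So each piece of $(w,\psi)$ solves (4.2) with interior sources $O(\mathsf F)$ and boundary sources $O(\mathsf G)$. We estimate the pieces separately. The symbols below are extended outside a neighborhood of the relevant zone, which produces only smoothing errors.

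*The bounded zone.* Here $|\nabla\psi|_0\le C\mathsf G$ and $|P|_0^2\le2\|P\|\|\partial_XP\|\le C\|w\|\mathsf F$.

*The zone where $D$ is elliptic.* We use a Rellich identity, as in the study of acoustic transmission problems [MS]. The third equation of (4.2) eliminates $q^\perp$ and gives

$$
\partial_Xq+\operatorname{Op}(i\beta d\,\Gamma)P=O(\mathsf F),\qquad\partial_XP+\operatorname{Op}(i\beta d)q=O(\mathsf F),\qquad\Gamma=\frac\alpha\beta-\frac{a^2\xi_y^2}{\beta^2d^2}.
$$

The first order terms cancel in the $X$-derivative of $|q|_0^2+\operatorname{Re}(\operatorname{Op}(\Gamma)P,P)$. Integrating in $X$, we find on each side of $X=0$ that

$$
|q_j|_0^2+\operatorname{Re}(\operatorname{Op}(\Gamma_j)P,P)=O(\|w\|\mathsf F).
$$

We have $\rho_j^2\Gamma_j=c_j^{-2}-\xi_y^2/\xi_t^2+O(\kappa_0)$ and $q_j=\partial_t\psi+O(\kappa_0|\nabla\psi|_0+\mathsf G)$. Multiply the two identities by $\rho_j^2$ and subtract. The terms $\xi_y^2/\xi_t^2$ cancel, and we obtain

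$$
\begin{aligned}
(\rho_2^2-\rho_1^2)|\partial_t\psi|_0^2+(c_2^{-2}-c_1^{-2})|P|_0^2\le{}& C\kappa_0(|\nabla\psi|_0^2+|P|_0^2)\\
&+C\|w\|\mathsf F+C\mathsf G(|\nabla\psi|_0+\mathsf G).
\end{aligned}
$$

Both coefficients on the left are positive by Lemma 2.1. In this zone $|\nabla\psi|_0\le C|\partial_t\psi|_0$, so (4.3) follows for this piece.

*The zone where the wave operator is elliptic.* Here $\omega=(a^2\xi_y^2-\alpha\beta d^2)^{1/2}$ is real and comparable to $|\xi|$ on both sides. We extend it as a positive elliptic symbol. Set

$$
Y_j=P-\iota_j\operatorname{Op}(i\beta d/\omega)q .
$$

The three equations in (4.2) give $\partial_XY_j-\iota_j\operatorname{Op}(\omega)Y_j=O(\mathsf F)$ in $L^2$. We pair this equation with $Y_j$ and with $\langle\nabla\rangle Y_j$, integrate over the half-space, and use Gårding's inequality. On $X=0$ this yields

$$
|Y_j|_0^2\le C\|w\|\mathsf F,\qquad|Y_j|_{H^{1/2}}\le C\mathsf F. \tag{4.4}
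$$

By the boundary conditions,

$$
Y_j=P+\iota_j\operatorname{Op}(b\beta_jd_j^2/\omega_j)\psi+O(\mathsf G), \tag{4.5}
$$

and hence

$$
\operatorname{Op}(\Sigma)\psi=Y_2-Y_1+O(\mathsf G),\qquad\Sigma=b\sum_j\beta_jd_j^2/\omega_j .
$$

Since $|d_1-d_2|\ge\nu|\xi_y|$, we have $\Sigma\ge c\nu^2|\xi|$. A parametrix and (4.4) give $\psi=\psi'+\psi''$, with

$$
|\psi'|_{H^{3/2}}\le C_\nu\mathsf F,\qquad|\psi''|_{H^1}\le C_\nu\mathsf G.
$$

Splitting at frequency $L$, we obtain

$$
|\nabla\psi|_0\le L|\psi|_0+C_\nu L^{-1/2}\mathsf F+C_\nu\mathsf G .
$$

Finally, (4.5) gives $|P|_0\le|Y_2|_0+C|\nabla\psi|_0+C\mathsf G$. Taking $L$ large in terms of $\delta$ and $\nu$ proves (4.3). ∎

### 4.3 Proof of Proposition 4.1

Use a partition of unity in $x$ with three members, each equal to $1$ near one front. Its commutators contribute $Cn^{-1}\|e^{-\Theta}w\|^2$, which is absorbed for large $n_0$. So we may treat each front separately.

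*Near a shock.* Cut the background off to the planar one outside a neighborhood of the support. This can be done while keeping the jump conditions, since they determine the trace of $U$ from $\nabla\varphi$. Apply Theorem 4.2 to $e^{nt-\Theta}(w,\psi_j)$. The conjugation adds sources $O(\kappa_0n)w$ and $O(\kappa_0n)\psi_j$, which are absorbed for small $\kappa_0$.

*Near the contact.* Replace $(w,\psi_0)$ by $e^{-\Theta}(w,\psi_0)$, and multiply the sources by the same factor. Let $\mathsf G_n=\sum_j|g_{0j}|_0+n|\psi_0|_0$. The boundary term in the energy identity for $\mathcal L$ is $2P(q_2-q_1)$. Moreover $q_2-q_1=(v_2-v_1)\partial_y\psi_0+O(\mathsf G_n)$ in $L^2$. Therefore

$$
n\|w\|^2\le C\kappa_0(|P|_0^2+|\nabla\psi_0|_0^2)+Cn^{-1}\|f\|^2+C\kappa_0^{-1}\mathsf G_n^2. \tag{4.6}
$$

Next we reach the form (4.2). On each side, let $X$ solve $DX=0$, with $X=x-\varphi_0$ at $t=1$. Then $X$ vanishes on the contact. Let $\mathbf n=\nabla_{x,y}X/|\nabla_{x,y}X|$. As the new coordinate $y$, take the function that is constant along $\mathbf n$ and equals $y$ on the contact.

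In these coordinates $\mathbf n\cdot\nabla=|\nabla_{x,y}X|\,\partial_X$. The field $\mathbf n^\perp\cdot\nabla$ is a multiple of $\partial_y$, and $D$ has no $\partial_X$ component. Let $q,q^\perp$ be the components of $(w^x,w^y)$ along $\mathbf n,\mathbf n^\perp$. Dividing the equations by $|\nabla_{x,y}X|$ gives (4.2), with $b=(1+(\partial_y\varphi_0)^2)^{-1/2}$.

Outside the support, we interpolate the coefficients to their values at the center of the contact. This preserves the lower bound on $v_1-v_2$, which has a fixed sign.

In Lemma 4.3 we now have $\mathsf F\le C(\|f\|+n\|w\|)$ and $\mathsf G\le C\mathsf G_n$. The choice $\delta=1/n$ gives

$$
|P|_0^2+|\nabla\psi_0|_0^2\le C(n\|w\|^2+n^{-1}\|f\|^2)+C_{n,\nu}\mathsf G_n^2 .
$$

For small $\kappa_0$, this bound and (4.6) prove (4.1). ∎

## 5. Comparison of solutions near the collision curve

In this section, constants may depend on $I$ and $M$ unless we say otherwise.

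### 5.1 Fixing the domain

Write $\varphi_j=h(y)+\Phi_j(s,y)$. We parametrize $\Omega_j$ by the fixed wedge $\{0\le\iota_j\zeta\le s\}$ through

$$
t=s+h(y)/\sigma,\qquad x=h(y)+\Phi_0+|\zeta|\,(\Phi_j-\Phi_0)/s .
$$

For $(h,V)\in\mathcal S(I,M)$ and small $s$, this is a $C^{k-1}$ diffeomorphism with uniform bounds. From now on, $V=(U_1,U_2,\Phi_0,\Phi_1,\Phi_2)$ is written in the variables $(s,\zeta,y)$.

A *configuration* is any such tuple with $\Phi_j=0$ at $s=0$ and $p_1=p_2$ at $\zeta=0$. Let $\mathcal N(V,h')$ collect the residuals of the following equations: (1.2) multiplied by $s$, the Rankine–Hugoniot conditions, and the two kinematic conditions at the contact. It depends on $h$ only through $h'$. In particular,

$$
\partial_t\varphi_j=\partial_s\Phi_j,\qquad\partial_y\varphi_j=\partial_y\Phi_j+h'(1-\partial_s\Phi_j/\sigma). \tag{5.1}
$$

**Lemma 5.1 (The equation for a difference).** *Let $(h,V)\in\mathcal S(I,M)$. Let $\tilde V=V+W$ be a configuration bounded in $C^2$, and let $\tilde h=h+\dot h$. Assume that $|w|+|\nabla\psi|\le C(s+|\dot h'|)$, with $s$ and $\dot h'$ small. Then $W$ solves (3.1) about $V$, with $\partial_y\psi_j$ replaced by*

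$$
\partial_y\psi_j+(1-\partial_t\varphi_j/\sigma)\dot h'.
$$

*At each $(s,y)$, the sources satisfy*

$$
\Big(s\int|f|^2dx\Big)^{1/2}+|g|\le C(s+|\dot h'|)\big(e(W)+|\dot h'|\big)+C\sup_\zeta|\mathcal N(\tilde V,\tilde h')|. \tag{5.2}
$$

**Proof of Lemma 5.1.** In the variables $(s,\zeta,y)$, the coefficients of (1.2) are smooth functions of $U$, $h'$, $\nabla\Phi$, $\Phi/s$ and $\zeta/s$. Subtracting the two systems gives

$$
\mathcal Lw=O\big(|w|+|\nabla\psi|+|\psi|/s+|\dot h'|\big)+O(\mathcal N/s).
$$

By (5.1), the linear part of the difference of the boundary conditions is as stated. The remainder is quadratic in $(w,\nabla\psi,\dot h')$. At the contact, each quadratic term has a factor $\nabla\psi_0$ or $\dot h'$. So only the pointwise bound on the trace of $w^y$ is used there. ∎

**Remark 5.2 (Blowup limits).** Magnify a sequence in $\mathcal S(I,M)$ about points of the collision curves, by factors tending to infinity. Suppose that the points stay away from the ends of $I$, and that the slopes at these points tend to $\varepsilon$. Then the backgrounds converge in $C^1_{\rm loc}$ to the pattern of slope $\varepsilon$.

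Consider solutions of (3.1) about these backgrounds, with $e(W)$ bounded in $L^2_{\rm loc}(\{s>0\})$ and with sources converging locally in $L^2$. Along a subsequence, $w$, its controlled traces and $\nabla\psi$ converge weakly. Green's formula and the boundary conditions pass to the limit. By Rellich's theorem, $\psi$ converges strongly in $L^2_{\rm loc}$.

### 5.2 Taylor coefficients

Let $\mathsf c_l(y)$ collect the Taylor terms at $s=\zeta=0$ of degree $l$ in $U_j$ and of degree $l+1$ in $\Phi_j$.

**Lemma 5.3 (The interface determines the Taylor expansion).** *For $(h,V)\in\mathcal S(I,M)$ and $l\le k-3$, the term $\mathsf c_l(y)$ is a fixed smooth function of $h'(y),\dots,h^{(l+1)}(y)$.*

**Proof of Lemma 5.3.** For $l=0$ this is part of Definition 2.4. For $l\ge1$, the terms of degree $l$ in $\mathcal N=0$ and in $p_1=p_2$ give a finite linear system

$$
T_l(h')\mathsf c_l=R_l .
$$

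Here $R_l$ is a smooth function of $h'$, of the $\mathsf c_{l'}$ with $l'<l$, and of their first $y$-derivatives.

An element of the kernel of $T_l(\varepsilon)$ is a $y$-independent polynomial solution of the problem in Section 3. It is tempered with datum $0$, so it vanishes by Lemma 3.2. Thus $T_l$ has a smooth left inverse, and the claim follows by induction. ∎

### 5.3 The weighted estimate

Let $y_0$ be the midpoint of $I$. For $J\ge0$ and $0<\eta_0\le1$, define

$$
\mu=s^{-N}(s+\eta(y))^{-J},\qquad\eta(y)=\big(\eta_0^2+\kappa^2(y-y_0)^2\big)^{1/2},\qquad n(s,y)=N+\frac{Js}{s+\eta}.
$$

For a point $\mathbf p=(s_{\mathbf p},y_{\mathbf p})$, let $Q_{\mathbf p}$ be the square with center $\mathbf p$ and half-side $\kappa s_{\mathbf p}$. Let $2Q_{\mathbf p}$ be its double. Angle brackets denote means, and we set

$$
E(\mathbf p)^2=\big\langle\mu^2e_n(W)^2\big\rangle_{Q_{\mathbf p}} .
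$$

**Proposition 5.4 (Weighted stability).** *There exist $\kappa,\varepsilon_0>0$ and integers $N$ and $k\ge2N+5$, depending only on the planar pattern, with the following property. Given $I,M,M'$ and $J$, there exist $T>0$ and $C$, independent of $\eta_0$, such that*

$$
\sup_{0<s_{\mathbf p}\le T,\ |y_{\mathbf p}-y_0|\le T}E(\mathbf p)\le C\big(1+\sup\mu\,|\mathcal N(\tilde V,h')|\big). \tag{5.3}
$$

*This holds whenever $(h,V)\in\mathcal S(I,M)$ and $\tilde V=V+W$ is a configuration with*

$$
\|\tilde V\|_{C^2}\le M',\qquad|w|+|\nabla\psi|\le M's^N. \tag{5.4}
$$

*The bounds (5.4) and the supremum on the right of (5.3) refer to $y\in I$ and $s\le2T$.*

**Proof of Proposition 5.4.** Let $E_*$ be the left side of (5.3), and let $\mathsf D=\sup\mu|\mathcal N(\tilde V,h')|$. By (5.4), $E_*$ is finite and

$$
E(\mathbf p)\le C(s_{\mathbf p}+|y_{\mathbf p}-y_0|)^{-J}. \tag{5.5}
$$

*Step 1: the estimate on one square.* Magnify by $1/s_{\mathbf p}$ about the point of the collision curve at height $y_{\mathbf p}$. If $k>k_0$, the background is then $(C\varepsilon_0+C_Ms_{\mathbf p})$-close in $C^{k_0}$ to the planar pattern. For small $T$, its slip is at least $c/M$ by Lemma 2.2.

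On the magnified square $2Q_{\mathbf p}$, the function $\Theta=-\log\mu$ satisfies

$$
|\nabla\Theta-(n(\mathbf p),0)|\le C(\kappa+\varepsilon_0)\,n(\mathbf p),
$$

and $n$ is comparable to $n(\mathbf p)$. The constants in these two facts do not depend on $N,J,\eta_0$. We fix $\kappa$ and $\varepsilon_0$ so small that Proposition 4.1 applies.

Apply it to $W$ multiplied by a cutoff that equals $1$ on $Q_{\mathbf p}$ and is supported in $2Q_{\mathbf p}$. The cutoff adds $O(w)$ to $f$ and $O(\psi_j)$ to the boundary sources. In the first line of (4.1), these terms are smaller than $e_n(W)^2$ by a factor $n^{-2}\le N^{-2}$. Together with (5.2) for $\dot h=0$, this gives

$$
E(\mathbf p)^2\le(C_1N^{-2}+Cs_{\mathbf p}^2)\big\langle\mu^2e_n(W)^2\big\rangle_{2Q_{\mathbf p}}+C\mathsf D^2+C\big\langle\mu^2|\psi_0/s|^2\big\rangle_{2Q_{\mathbf p}} .
$$

Here $C_1$ depends only on the planar pattern.

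For $\mathbf p$ near $(0,y_0)$, the square $2Q_{\mathbf p}$ is covered by an absolutely bounded number of the squares that enter $E_*$, all of comparable size. We may therefore fix $N\ge n_0$, depending only on the planar pattern, so that

$$
E(\mathbf p)^2\le\big(\tfrac1{16}+Cs_{\mathbf p}^2\big)E_*^2+C\mathsf D^2+C\big\langle\mu^2|\psi_0/s|^2\big\rangle_{2Q_{\mathbf p}}. \tag{5.6}
$$

We then fix $k=\max(k_0+1,2N+5)$.

*Step 2: blowup.* Suppose that (5.3) fails. Then there is a sequence of pairs, configurations and values of $\eta_0$ along which $E_*/(1+\mathsf D)\to\infty$. Choose $\mathbf p$ with $E(\mathbf p)\ge E_*/2$. By (5.5), $\mathbf p\to(0,y_0)$. So (5.6) gives

$$
\big\langle\mu^2|\psi_0/s|^2\big\rangle_{2Q_{\mathbf p}}\ge cE_*^2. \tag{5.7}
$$

Magnify by $1/s_{\mathbf p}$ as before, and multiply $W$ by $\mu(\mathbf p)/E_*$. In the new variables,

$$
\mu/\mu(\mathbf p)\ge s^{-N}(1+s+|y|)^{-J}.
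$$

Hence the root mean square of $e(W)$ on the square centered at $(s,y)$ is at most $Cs^N(1+s+|y|)^J$. This holds on regions that exhaust $\{s>0\}$. By (5.2) and $\mathsf D/E_*\to0$, the sources tend to zero.

By Remark 5.2, a subsequence converges to a tempered solution with datum $0$, about a pattern of slope $|\varepsilon|\le\varepsilon_0$. By (5.7) and the strong convergence of $\psi_0$, this solution is nonzero. This contradicts Lemma 3.2. ∎

## 6. Nonexistence for generic interfaces

### 6.1 Proof of Theorem 2.5

Take $N$ and $k$ from Proposition 5.4. Take $\varepsilon_0$ small enough for that proposition and for Section 3.

Suppose that $\mathcal H(I,M)$ is dense in a nonempty open set. Choose $(h,V)\in\mathcal S(I,M)$ with $h$ in this set. The set contains a $C^m$-neighborhood of $h$, for some $m\ge k+1$. For large integers $\lambda$, put $a=\lambda^{-m}$. By density, there are pairs $(h_\lambda,V_\lambda)\in\mathcal S(I,M)$ with

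$$
\big\|h_\lambda-h-a\lambda^{-1}\sin(\lambda(y-y_0))\big\|_{C^m}\le a\lambda^{-1}. \tag{6.1}
$$

In particular, $\|h_\lambda-h\|_{C^{l+1}}\le Ca\lambda^l$ for $0\le l\le k$.

**An approximate solution for $h_\lambda$.** Let $\chi$ be a smooth cutoff that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $\mathsf c_l^\lambda$ and $\mathsf c_l$ be the Taylor terms of $V_\lambda$ and $V$. Set

$$
W^0=\chi(\lambda s)\sum_{l<N}(\mathsf c_l^\lambda-\mathsf c_l),\qquad\tilde V=V+W^0 .
$$

Then $\tilde V$ is a configuration. By Lemma 5.3, for $|\alpha|\le N+2$,

$$
|\partial^\alpha w^0|\le Ca\lambda^{|\alpha|},\qquad|\partial^\alpha\psi^0|\le Ca\lambda^{|\alpha|-1}. \tag{6.2}
$$

Thus $\tilde V$ is uniformly bounded in $C^{N+2}$, and $e(W^0)\le Ca$.

The difference $\tilde V-V_\lambda$ satisfies (5.4) uniformly in $\lambda$. Indeed, in the states and the front gradients, the Taylor remainder of $V_\lambda-V$ is $O(s^N)$. The part of the Taylor polynomial removed by the cutoff is $O(a(\lambda s)^N)=O(s^N)$.

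Since $V_\lambda$ is an exact solution with the same Taylor terms as $\tilde V$, the residual $\mathcal N(\tilde V,h_\lambda')$ vanishes to order $N$ at $s=0$. It also equals

$$
\mathcal N(V+W^0,h_\lambda')-\mathcal N(V,h').
$$

By (6.1) and (6.2), its $(s,\zeta)$-derivatives of order $N$ are $O(a\lambda^N)$. For the interior equation, this uses the factor $s\le2/\lambda$ on the support of $W^0$. Taylor's theorem now gives

$$
|\mathcal N(\tilde V,h_\lambda')|\le Ca(\lambda s)^N. \tag{6.3}
$$

**The polynomial bound.** Apply Proposition 5.4 to $(h_\lambda,V_\lambda)$ and $\tilde V$, with $\eta_0=1/\lambda$ and $J=m+1-N$. By (6.3),

$$
\sup\mu|\mathcal N|\le Ca\lambda^{N+J}=C\lambda .
$$

This bound dominates the constant term in (5.3). Hence $E(\mathbf p)\le Ca\lambda^{N+J}$.

Now magnify by $\lambda$ about the point of the collision curve at height $y_0$. In the new variables,

$$
\mu\ge\lambda^{N+J}s^{-N}(1+s+|y|)^{-J}.
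$$

The quantities $e$ computed in the coordinates of $V$ and of $V_\lambda$ are comparable. Adding $W^0$, we find that $a^{-1}e(V_\lambda-V)$ has root mean square at most $C(1+s+|y|)^{N+J}$ on the square centered at $(s,y)$. This holds on regions that exhaust $\{s>0\}$.

**The limit.** Apply Lemma 5.1 to the exact solutions $V$ and $V_\lambda$, with $\dot h=h_\lambda-h$. Its hypothesis holds because their states and speeds at $s=0$ differ by $O(\dot h')$.

In the magnified variables, the sources in (5.2) are $o(a)$ locally in $L^2$. By (6.1), $a^{-1}(h_\lambda'-h')$ tends to $\cos y$. By Remark 5.2, a subsequence of $a^{-1}(V_\lambda-V)$ converges weakly.

Adding $W_{\sin y}$ to the limit gives a tempered solution with datum $\sin y$, about the pattern of slope $\varepsilon=h'(y_0)$. Since $0<|\varepsilon|\le\varepsilon_0$, this contradicts Proposition 3.3. ∎

### 6.2 Proof of Theorem 1.2

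Let $Z=\{p_b:\mathfrak g=0\}$. By Lemma 2.3, $Z$ has no accumulation point in $[p_a,\infty)$. For $p_b\notin Z$, take $k$ and $\varepsilon_0$ from Theorem 2.5.

Suppose that $h$ admits a $C^k$ refraction at a critical point $y_*$. If $h$ is not constant near $y_*$, there are intervals $I$ with rational endpoints, arbitrarily close to $y_*$, on which $0<|h'|\le\varepsilon_0$. By Lemma 2.2, $h\in\mathcal H(I,M)$ for one such $I$ and some integer $M$. Otherwise, $h$ is constant on an interval with rational endpoints.

Each set $\mathcal H(I,M)$ is nowhere dense by Theorem 2.5. So is the set of functions that are constant on a given interval. The interfaces that admit a $C^k$ refraction therefore lie in a countable union of nowhere dense sets. ∎
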